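\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Exchangeable urns]{Exchangeable urns with arbitrary time-dependent reinforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all exchangeable sequences $X=(X_1,X_2,\ldots)$, on a standard Borel space, such that
\begin{gather*}
P\bigl(X_{n+1}\in\cdot\mid X_1,\ldots,X_n\bigr)\ \propto\ \sum_{i=1}^nR_{n,i}(X_i)(\cdot)\qquad\text{a.s. for all }n,
\end{gather*}
where the $R_{n,i}$ are arbitrary, mutually unrelated, signed kernels. Conditionally on a parameter which can be read from $X_1$, the directing measure of $X$ is a fixed convex combination of a non-random measure and of the directing measure of a kernel based Dirichlet sequence, the two being carried by disjoint sets. Earlier characterizations require the same kernel at all times. The result has a sharp local form. Two consecutive times $n\ge 3$ and $n+1$ force this structure on $(X_1,\ldots,X_{n+2})$ and, if the normalizing constant is non-random, a single time $n\ge 2$ forces it on $(X_1,\ldots,X_{n+1})$. As an application, we identify all Hoeffding decomposable exchangeable sequences, a class previously known explicitly only for a two-point state space.
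\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper, $(S,\mathcal{B})$ is a standard Borel space and $X=(X_1,X_2,\ldots)$ is an $S$-valued random sequence. We write $\nu$ for the law of $X_1$ and
\begin{gather*}
\mathcal{F}_n=\sigma(X_1,\ldots,X_n),\qquad\sigma_n=P\bigl(X_{n+1}\in\cdot\mid\mathcal{F}_n\bigr).
\end{gather*}
When $X$ is exchangeable, $\mu$ denotes its directing measure, so that $X$ is i.i.d. with law $\mu$ given $\mu$. A \emph{signed kernel} $R$ assigns a finite signed measure $R(x)$ to each $x\in S$, in such a way that $x\mapsto R(x)(C)$ is measurable for all $C\in\mathcal{B}$. It is a \emph{kernel} if every $R(x)$ is a probability measure.

Berti, Dreassi, Leisen, Pratelli and Rigo \cite{BDLPR} studied the prediction rule
\begin{gather}\label{kd}
\sigma_n=\frac{\theta\nu+\sum_{i=1}^nK(X_i)}{\theta+n}\qquad\text{a.s. for all }n\ge 1,
\end{gather}
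with $\theta>0$ and $K$ a kernel. By their Theorem 7, $X$ is exchangeable if $K$ is a regular conditional distribution (r.c.d.) for $\nu$ given a sub-$\sigma$-field $\mathcal{G}\subset\mathcal{B}$. Following them, we denote by $\mathcal{L}$ the resulting class of \emph{kernel based Dirichlet sequences}. It contains the i.i.d. sequences ($\mathcal{G}$ trivial) and the sequences of Blackwell and MacQueen \cite{BMQ} ($\mathcal{G}=\mathcal{B}$).

Rule \eqref{kd} is convenient because each observation contributes a separate term to the prediction. But it also requires that this term have the same shape and the same mass forever. One would often like the kernel to sharpen as $n$ grows, as in density estimation, or some observations to weigh more than others. Our aim is to find out which of these rules are compatible with exchangeability.

\subsection{Additive rules and urn rules}\label{defs}

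For a given $n\ge 1$, consider the following two conditions.

\begin{itemize}
\item[$(A_n)$] For every bounded measurable $f$, there is $g\in L^2(\nu)$ such that
\begin{gather*}
\sigma_n(f)=g(X_1)+\cdots+g(X_n)\qquad\text{a.s.}
\end{gather*}

\item[$(U_n)$] There are signed kernels $R_{n,1},\ldots,R_{n,n}$ such that $M_n=\sum_{i=1}^nR_{n,i}(X_i)$ satisfies
\begin{gather*}
M_n(S)>0\quad\text{and}\quad\sigma_n=M_n/M_n(S)\qquad\text{a.s.}
\end{gather*}
\end{itemize}

In $(U_n)$, $M_n$ is the content of an urn after $n$ draws. Non-random terms can be absorbed into $R_{n,1}$. Thus $(U_n)$ allows for an initial composition, immigration, removal of balls, discounting of old draws, and reinforcements depending on both time and colour. If $M_n(S)$ is non-random and the $R_{n,i}$ are a common multiple of a kernel, we are in case $(A_n)$.

Two more notions are needed to describe the solutions. The first is a slight enlargement of $\mathcal{L}$, found in \cite{CSS}. We write $X\in\mathcal{M}$ if $X$ is exchangeable and
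\begin{gather}\label{defM}
\mu\ \sim\ \nu(\cdot\cap Z)+p\,\mu',
\end{gather}
where $Z\in\mathcal{B}$, $p=\nu(Z^c)>0$, and $\mu'$ directs a sequence $X'\in\mathcal{L}$ with marginal $\nu'=\nu(\cdot\mid Z^c)$. To generate $X$, toss a $p$-coin at each step; take the next term of $X'$ on heads and an independent draw from $\nu(\cdot\mid Z)$ on tails. The tosses can be recovered from $X$. Hence, if $\theta$ and $K$ are the parameters of $X'$,
\begin{gather}\label{predM}
\sigma_n=\nu(\cdot\cap Z)+p\ \frac{\theta\nu'+\sum_{i=1}^n1_{Z^c}(X_i)\,K(X_i)}{\theta+\sum_{i=1}^n1_{Z^c}(X_i)}\qquad\text{a.s.}
\end{gather}
This is the urn with initial composition $\theta\nu$ and time-independent reinforcement $1_{Z^c}(x)\{\nu(\cdot\cap Z)+pK(x)\}$. The choice $Z=\emptyset$ gives $\mathcal{L}$.

The second notion accounts for the possibility of selecting at random, once and for all, one of several urns with disjoint sets of colours. Define the $\sigma$-field
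\begin{gather*}
\mathcal{I}=\bigl\{C\in\mathcal{B}:1_C(X_1)=1_C(X_2)\text{ a.s.}\bigr\}
\end{gather*}
and let $\kappa$ be a r.c.d. for $\nu$ given $\mathcal{I}$. We call $X$ \emph{irreducible} if $\nu$ is 0-1 valued on $\mathcal{I}$, in which case we take $\kappa(x)=\nu$. Irreducibility holds whenever $\nu\ll\sigma_1$ a.s., and so for all $X\in\mathcal{M}$.

\subsection{Earlier work}

Regazzini \cite{REG} and Lo \cite{LO} characterized the Dirichlet process by asking that $\sigma_n$ be a convex combination of $\nu$ and the empirical measure. It was conjectured in \cite{BDLPR} that every exchangeable solution of \eqref{kd} is in $\mathcal{L}$. Sariev and Savov \cite{SS1} proved this, and more generally treated $\sigma_n\propto\theta\nu+\sum_iR(X_i)$ with $R(x)$ a non-null finite measure. In \cite{SS2} they reached the same conclusion when $\sigma_n$ is a mixture of $\nu$ and of the average $n^{-1}\sum_iK(X_i)$ of a fixed kernel. Chorbadzhiyska, Sariev and Savov \cite{CSS} admitted signed and null $R(x)$, which leads to $\mathcal{M}$. They also showed that, under \eqref{kd}, conditional identity in distribution implies exchangeability. In all these results, one kernel is used at all times.

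A second line of work concerns Hoeffding decomposable sequences, introduced by Peccati \cite{PEC}; the definition is recalled before Theorem \ref{hoef}. El-Dakkak and Peccati \cite{EP} proved that, for $S=\{0,1\}$, the non-deterministic ones are i.i.d. or P\'olya. For larger finite $S$, El-Dakkak, Peccati and Pr\"unster \cite{EPP} gave a combinatorial criterion and used it to find further examples. As far as we know, the full list was not available even for three points.

Finally, Li, Shiga and Yao \cite{LSY} proved that a reversible Fleming--Viot process has a mutation operator of uniform type. Theorem \ref{additive} below is a discrete-time relative of that result (see Example \ref{cid}), and the idea of exploiting the symmetry of third moments has its precedent there.

\subsection{Our contribution}

Let $X$ be exchangeable and, for the sake of this summary, irreducible.

\begin{itemize}
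\item $(U_n)$ holds for all $n$ if and only if $X\in\mathcal{M}$ (Theorem \ref{global}). So time-dependent reinforcement produces no exchangeable law beyond those of time-independent urns.

\item If $(U_n)$ and $(U_{n+1})$ hold for one $n\ge 3$, the first $n+2$ terms of $X$ are distributed as those of a member of $\mathcal{M}$ (Theorem \ref{local}). This fails for $n=2$, and one time is never enough (Example \ref{sharp}).

\item If $(A_n)$ holds for one $n\ge 2$, the first $n+1$ terms of $X$ are distributed as those of a member of $\mathcal{L}$ (Theorem \ref{additive}). Condition $(A_1)$ is always true, so the range of $n$ is optimal. The theorem also covers finite exchangeable sequences.

\item $X$ is Hoeffding decomposable if and only if $X\in\mathcal{L}$ (Theorem \ref{hoef}).
\end{itemize}

Irreducibility is not assumed in Theorems \ref{additive}, \ref{global} and \ref{hoef}. Without it, the same descriptions hold conditionally on $\kappa(X_1)$. The proofs do not use the characterizations in \cite{CSS,SS1,SS2}.

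\section{Preliminaries}\label{prel}

For a measure $\lambda$ and a signed kernel $R$, we write $\lambda(f)=\int f\,d\lambda$, $Rf(x)=R(x)(f)$ and $\lambda R=\int R(x)\,\lambda(dx)$. The inner product of $L^2=L^2(\nu)$ is $\langle\cdot,\cdot\rangle$. Thus, as an operator, $\kappa$ is the orthogonal projection on $L^2(\mathcal{I})$. We fix a kernel $Q$ such that
\begin{gather*}
\sigma_1=Q(X_1)\qquad\text{a.s.}
\end{gather*}

\begin{lem}\label{lemQ}
Let $n\ge 2$ and let $(X_1,\ldots,X_{n+1})$ be exchangeable. Then $Q$ is self-adjoint on $L^2$, with spectrum in $[-1/n,1]$, and in $[0,1]$ if $X$ is exchangeable. Its fixed points are the elements of $L^2(\mathcal{I})$, and $Q^kf\rightarrow\kappa f$ in $L^2$ for each $f\in L^2$. For bounded $f,g$ and bounded $\mathcal{I}$-measurable $h$,
\begin{gather*}
\kappa Qf=\kappa f,\qquad Q(hf)=h\,Qf,\qquad\kappa(f\,Qg)=\kappa(g\,Qf).
\end{gather*}
\end{lem}

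\begin{proof}
Since $\langle f,Qg\rangle=E\{f(X_1)g(X_2)\}$, $Q$ is a self-adjoint contraction. The lower bounds on the spectrum follow from
\begin{gather*}
0\le E\Bigl\{\Bigl(\sum_{i=1}^{n+1}f(X_i)\Bigr)^2\Bigr\}=(n+1)\,\langle f,f+nQf\rangle.
\end{gather*}
The identity $E\{(f(X_1)-f(X_2))^2\}=2\langle f,f-Qf\rangle$ identifies the fixed points. The spectral theorem then gives $Q^kf\rightarrow\kappa f$ and $\kappa Q=\kappa$. As $h(X_1)=h(X_2)$ a.s., we have $Q(hf)=hQf$. Hence $\nu(hf\,Qg)=\nu(hg\,Qf)$, which is the last formula.
\end{proof}

\begin{lem}\label{disint}
Let $X$ be exchangeable and let $P_\lambda$ be the conditional law of $X$ given $\kappa(X_1)=\lambda$. For almost all $\lambda$, under $P_\lambda$ the sequence is exchangeable and irreducible, has marginal $\lambda$, and has the same prediction rule as under $P$.
\end{lem}

\begin{proof}
Since $\kappa$ is $\mathcal{I}$-measurable, $\kappa(X_i)=\kappa(X_1)$ a.s. for all $i$. So the conditioning variable is both permutation invariant and $\mathcal{F}_1$-measurable, and conditioning preserves exchangeability and the prediction rule. The marginal is $\lambda$ because $P(X_1\in\cdot\mid\kappa(X_1))=\kappa(X_1)$ a.s.

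Let $f$ range over the indicators of a countable field generating $\mathcal{B}$. By Lemma \ref{lemQ}, there is a subsequence such that $Q^{k_j}f\rightarrow\kappa f$, $\nu$-a.s., for all such $f$. Hence, for almost all $\lambda$, we have $Q^{k_j}f\rightarrow\lambda(f)$, $\lambda$-a.s. By Lemma \ref{lemQ} applied under $P_\lambda$, this limit is the projection of $f$ on the fixed points of $Q$ in $L^2(\lambda)$. These fixed points are therefore constant, which means that $P_\lambda$ is irreducible.
\end{proof}

The next lemma puts $(U_n)$ in a normal form.

\begin{lem}\label{normal}
If $X$ is exchangeable and satisfies $(U_n)$, there is a signed kernel $R_n$ such that $R_n(x)\ge 0$ and $w_n(x):=R_n(x)(S)>0$ for all $x$, and
\begin{gather}\label{nf}
\sigma_n=\frac{\sum_{i=1}^nR_n(X_i)}{\sum_{i=1}^nw_n(X_i)}\qquad\text{a.s.}
\end{gather}
If $\nu(C)=0$, then $R_n(x)(C)=0$ for $\nu$-almost all $x$.
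\end{lem}

\begin{proof}
By exchangeability, $\sigma_n$ is a.s. a symmetric function of $X_1,\ldots,X_n$. Averaging $M_n(S)\,\sigma_n=M_n$ over the permutations of these variables gives \eqref{nf}, with $R_n=n^{-1}\sum_iR_{n,i}$ and an a.s. positive denominator. If $\nu(N)>0$, then $P(X_1,\ldots,X_n\in N)=E\{\mu(N)^n\}>0$. Consequently, the sets $\{w_n\le 0\}$ and $\{x:R_n(x)(C)<0\}$ are $\nu$-null. Let $C$ range over a countable generating field, and redefine $R_n(x)=\nu$ on the union of these null sets. The last claim holds because $\nu(C)=0$ implies $\sigma_n(C)=0$ a.s.
\end{proof}

Our last lemma turns an almost sure identity for the sample into an algebraic identity, in which the ``sample'' may have real and even negative multiplicities.

\begin{lem}\label{poly}
Let $X$ be exchangeable and irreducible, and assume $(U_n)$.

\emph{(i)} If $k\le n$ and $\nu(C_i)>0$ for $i=1,\ldots,k$, then $P(X_1\in C_1,\ldots,X_k\in C_k)>0$.

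\emph{(ii)} Let $\phi:S\rightarrow\mathbb{R}^d$ be measurable and let $\Psi$ be a polynomial of degree at most $n$ such that $\Psi\bigl(\sum_{i=1}^n\phi(X_i)\bigr)=0$ a.s. There is $S_0\in\mathcal{B}$ with $\nu(S_0)=1$ such that $\Psi(\xi(\phi))=0$ for every finitely supported signed measure $\xi$ on $S_0$ of total mass $n$.
\end{lem}

\begin{proof}
(i) We use induction on $k$, the case $k=1$ being clear. Suppose that $F=\{X_i\in C_i\text{ for all }i<k\}$ has positive probability. Write $P(F\mid X_k)=\psi(X_k)$ and $C=\{\psi>0\}$. Then $\nu(C)>0$ and
\begin{gather*}
P(F,\,X_{n+1}\notin C)=P(F,\,X_k\notin C)=0.
\end{gather*}
By \eqref{nf}, $R_n(X_k)(C^c)=0$ a.s. on $F$. Conditioning on $X_k$, we find that $R_n(x)(C^c)=0$ for $\nu$-almost all $x\in C$. By \eqref{nf} again,
\begin{gather*}
E\bigl\{\mu(C)^n\mu(C^c)\bigr\}=P(X_1,\ldots,X_n\in C,\,X_{n+1}\notin C)=0.
\end{gather*}
So $\mu(C)\in\{0,1\}$ a.s., that is, $C\in\mathcal{I}$. Hence $\nu(C)=1$ and $P(F,\,X_k\in C_k)=\int_{C_k}\psi\,d\nu>0$.

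(ii) Let $S_0$ be the inverse image under $\phi$ of the support of $\nu\circ\phi^{-1}$. By (i) and continuity, $\Psi\bigl(\sum_{i=1}^n\phi(x_i)\bigr)=0$ for all $x_1,\ldots,x_n\in S_0$. Now fix any finite number of points $x_1,\ldots,x_k\in S_0$. The polynomial $t\mapsto\Psi\bigl(\sum_jt_j\phi(x_j)\bigr)$ vanishes at every vector $m$ of non-negative integers with $\sum_jm_j=n$. On the hyperplane $\sum_jt_j=n$, the functions $\prod_j\binom{t_j}{m_j}$ form a Lagrange basis, with nodes $m$, for the polynomials of degree at most $n$. So our polynomial vanishes on the whole hyperplane.
\end{proof}

\section{Results}\label{res}

We begin with additive rules, to which urn rules will be reduced.

\begin{thm}\label{additive}
Let $n\ge 2$ and let $(X_1,\ldots,X_{n+1})$ be exchangeable. Then $(A_n)$ holds if and only if there are a $\sigma$-field $\mathcal{G}$, with $\mathcal{I}\subset\mathcal{G}\subset\mathcal{B}$, and an $\mathcal{I}$-measurable function $\rho:S\rightarrow[-1/n,1)$ such that
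\begin{gather}\label{main}
\sigma_m=\frac{\bigl(1-\rho(X_1)\bigr)\,\kappa(X_1)+\rho(X_1)\sum_{i=1}^mK(X_i)}{1+(m-1)\,\rho(X_1)}\qquad\text{a.s.}
\end{gather}
for $m=1,\ldots,n$, where $K$ is a r.c.d. for $\nu$ given $\mathcal{G}$. If the whole sequence $X$ is exchangeable, one can take $\rho\ge 0$. If it is also irreducible, $(A_n)$ implies $(X_1,\ldots,X_{n+1})\sim(Y_1,\ldots,Y_{n+1})$ for some $Y\in\mathcal{L}$.
\end{thm}

\begin{proof}
Since $\rho(X_1)=\rho(X_i)$ and $\kappa(X_1)=\kappa(X_i)$ a.s. for $i\le n$, \eqref{main} implies $(A_n)$. Conversely, assume $(A_n)$. Identities between functions on $S$ are meant $\nu$-a.s. A function $f$ is called \emph{centered} if it is bounded and $\kappa f=0$.

\medskip

\emph{Step 1: $Q$ determines the prediction rule.} By Lemma \ref{lemQ}, $1+(m-1)Q$ is invertible on $L^2$ for $m\le n$. Conditioning $(A_n)$ on $X_1$ gives $Qf=g+(n-1)Qg$. Hence the formula
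\begin{gather}\label{Tm}
\sigma_m(f)=\sum_{i=1}^mT_mf(X_i)\quad\text{a.s.},\qquad T_m=Q\bigl(1+(m-1)Q\bigr)^{-1},
\end{gather}
holds for $m=n$ and bounded $f$, and by continuity for $f\in L^2$. An equivalent form of \eqref{Tm} is
\begin{gather}\label{Tm2}
\sigma_m\bigl(h+(m-1)Qh\bigr)=\sum_{i=1}^mQh(X_i)\qquad\text{a.s. for all }h\in L^2.
\end{gather}
Take \eqref{Tm2} at time $n$ and condition on $\mathcal{F}_m$. Each of the last $n-m$ terms on the right becomes $\sigma_m(Qh)$. Therefore \eqref{Tm2} and \eqref{Tm} hold for all $m\le n$.

\medskip

\emph{Step 2: third moments.} Consider the symmetric trilinear forms on $L^\infty(\nu)$
\begin{gather*}
\tau(f,g,h)=E\{f(X_1)g(X_2)h(X_3)\},\qquad\pi(f,g,h)=\nu(fgh).
\end{gather*}
Let $a$, $b$, $c$ be the commuting operators on trilinear forms which apply $Q$ to the first, second and third argument. Multiplying \eqref{Tm2}, with $m=2$, by $f(X_1)g(X_2)$ and taking expectations gives the first of the identities
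\begin{gather*}
(1+c)\tau=(ac+bc)\pi,\qquad(1+b)\tau=(ab+bc)\pi,\qquad(1+a)\tau=(ab+ac)\pi.
\end{gather*}
The other two follow by symmetry. Thus
\begin{gather*}
2bc\,\pi=(1+b+c-a)\tau,\qquad 2ac\,\pi=(1+a+c-b)\tau.
\end{gather*}
Apply $a$ to the first equation and $b$ to the second, and subtract. This gives $(a-b)(1+c-a-b)\tau=0$. In terms of $x=1-a$, $y=1-b$, $z=1-c$, and using symmetry again, $\tau$ is annihilated by
\begin{gather*}
q_1=(y-z)(y+z-x),\quad q_2=(z-x)(z+x-y),\quad q_3=(x-y)(x+y-z).
\end{gather*}
Since $zq_3-xq_1-yq_2=2xy(x-y)$ and $(a-b)\tau=c(a-b)\pi$, we obtain
\begin{gather*}
(1-a)(1-b)\,c\,(a-b)\,\pi=0.
\end{gather*}
In other words,
\begin{gather}\label{tri}
\nu(Qf\cdot g\cdot Qh)=\nu(f\cdot Qg\cdot Qh)
\end{gather}
for $f,g\in(1-Q)L^\infty$ and $h\in L^\infty$. A centered $f$ is the $L^2$-limit of the uniformly bounded functions $f-Q^kf\in(1-Q)L^\infty$. So \eqref{tri} holds for all centered $f$ and $g$.

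Let $\mathcal{R}=Q(L^\infty)$ and write $\equiv$ for equality modulo $L^\infty(\mathcal{I})$. By \eqref{tri}, $Q(gQh)-Qg\,Qh$ is orthogonal to every centered function. Hence
\begin{gather}\label{prod}
Q(gv)\equiv v\,Qg\qquad\text{for centered }g\text{ and }v\in\mathcal{R}.
\end{gather}
By Lemma \ref{lemQ}, $\mathcal{R}$ contains $L^\infty(\mathcal{I})$ and is stable under multiplication by its elements. Together with \eqref{prod}, this shows that $\mathcal{R}$ is an algebra.

\medskip

\emph{Step 3: construction of $\rho$.} Write $[f,g]=\kappa(fg)$, and let $\mathcal{R}_0$ be the set of centered elements of $\mathcal{R}$. Take a centered $f$ and $u,v\in\mathcal{R}_0$. By \eqref{prod} and Lemma \ref{lemQ}, the centered function $g=fu-[f,u]$ satisfies $Qg=u\,Qf-[f,Qu]$. A second use of \eqref{prod} gives
\begin{gather*}
Q(fuv)=Q(gv)+[f,u]\,Qv\equiv uv\,Qf-[f,Qu]\,v+[f,u]\,Qv.
\end{gather*}
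Now exchange $u$ and $v$. Two centered functions which agree modulo $L^\infty(\mathcal{I})$ are equal, so
\begin{gather}\label{assoc}
[f,u]\,Qv-[f,Qu]\,v=[f,v]\,Qu-[f,Qv]\,u.
\end{gather}
Choose $f=u$ and $v=Qu$ in \eqref{assoc}, multiply by $u$ and apply $\kappa$. The result is
\begin{gather*}
[u,u]\,[Qu,Qu]=[u,Qu]^2.
\end{gather*}
Define $\rho_u=[u,Qu]/[u,u]$ on $C_u=\{[u,u]>0\}\in\mathcal{I}$, and $\rho_u=0$ elsewhere. As $[Qu,Qu]\le\kappa Q(u^2)=[u,u]$, we get $\abs{\rho_u}\le 1$ and $[Qu-\rho_uu,\,Qu-\rho_uu]=0$. Thus $Qu=\rho_uu$. Next choose $f=u$ and any $v\in\mathcal{R}_0$ in \eqref{assoc}, multiply by $v$ and apply $\kappa$:
\begin{gather*}
(\rho_u-\rho_v)\,\bigl([u,u]\,[v,v]+[u,v]^2\bigr)=0.
\end{gather*}
Hence $\rho_u=\rho_v$ on $C_u\cap C_v$. Take a sequence $(u_j)$ in $\mathcal{R}_0$ which maximizes $\nu(\bigcup_jC_{u_j})$. Let $\rho=\rho_{u_j}$ on $C_{u_j}$, and $\rho=0$ off the union. Then $\rho$ is $\mathcal{I}$-measurable and
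\begin{gather}\label{eig}
Qu=\rho\,u\qquad\text{for all }u\in\mathcal{R}_0.
\end{gather}
Each $1_{\{\rho=1\}}u_j$ is a centered fixed point of $Q$, hence null. So $\rho<1$. If the spectrum of $Q$ is in $[-t,1]$, with $t\ge 0$, then $v=1_{\{\rho<-t\}}u_j$ satisfies $0\le\langle v,Qv+tv\rangle=\nu\bigl((\rho+t)v^2\bigr)$, hence $v=0$. So $\rho\ge-t$, and Lemma \ref{lemQ} gives the stated bounds.

\medskip

\emph{Step 4: conclusion.} Let $\mathcal{G}\supset\mathcal{I}$ be generated by the bounded Borel versions of the elements of $\mathcal{R}$. Since $\mathcal{R}$ is an algebra containing the constants, it is dense in $L^2(\mathcal{G})$ by the monotone class theorem. Thus $L^2(\mathcal{G})$ is the closure of the range of $Q$, and $Q$ vanishes on its orthogonal complement. By \eqref{eig}, on the three spaces
\begin{gather*}
L^2(\mathcal{I}),\qquad L^2(\mathcal{G})\ominus L^2(\mathcal{I}),\qquad L^2(\mathcal{G})^\perp,
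\end{gather*}
$Q$ is multiplication by $1$, $\rho$ and $0$. If $K$ is a r.c.d. for $\nu$ given $\mathcal{G}$, it follows that
\begin{gather}\label{Tform}
T_mf=\frac{\kappa f}{m}+\frac{\rho}{1+(m-1)\rho}\,(Kf-\kappa f).
\end{gather}
Inserting this in \eqref{Tm} proves \eqref{main}. If $X$ is exchangeable and irreducible, then $\kappa=\nu$ and $\rho\in[0,1)$ is constant. For $\rho>0$, \eqref{main} is \eqref{kd} with $\theta=(1-\rho)/\rho$. For $\rho=0$, it is the i.i.d. rule.
\end{proof}

Negative values of $\rho$ do occur for finite sequences. Sampling without replacement from $n+1$ distinct items corresponds to $K(x)=\delta_x$ and $\rho=-1/n$.

\medskip

We turn to urn rules, where the normalizing constant is random and Step 1 is not available. As in \cite{BDLPR,SS1}, we start from the symmetry of the two-step predictive distribution. The new point is that, after clearing denominators, this symmetry is a cubic identity to which Lemma \ref{poly} applies.

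\begin{prop}\label{key}
Let $X$ be exchangeable and irreducible, and assume $(U_n)$ and $(U_{n+1})$ for some $n\ge 3$. Then either $X$ is i.i.d., or there is a level set $H=\{w_{n+1}=w_*\}$ such that $\nu(H)>0$ and
\begin{gather*}
\mu(\cdot\cap H^c)=\nu(\cdot\cap H^c)\qquad\text{a.s.}
\end{gather*}
\end{prop}

\begin{proof}
In the notation of Lemma \ref{normal}, let $R'=R_n$, $R=R_{n+1}$ and $w=w_{n+1}$. If $w$ is $\nu$-a.s. constant there is nothing to prove, so we suppose it is not. Since $\Var\mu(C)=\Cov\bigl(1_C(X_1),\sigma_{n+1}(C)\bigr)$,
\begin{gather}\label{const}
\sigma_{n+1}(C)\text{ a.s. constant}\quad\Longrightarrow\quad\mu(C)=\nu(C)\text{ a.s.}
\end{gather}

We write $\alpha\otimes D$ for the measure $\alpha(dy)\,D(y)(dz)$, which is a product measure if $D(y)$ does not depend on $y$. As $w$ may be unbounded, signed measures involving $w$ are regarded on the sets $S_k=\{w\le k\}$ and $S_k\times S_k$, $k\ge 1$, where they are finite. We shall use the following consequence of $\abs{\alpha\otimes\gamma}=\abs{\alpha}\otimes\abs{\gamma}$.

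\begin{itemize}
\item[$(*)$] If $\alpha,\gamma$ are non-null signed measures and $(w(y)-w(z))\,\alpha\otimes\gamma=0$, then $\alpha$ and $\gamma$ are carried by one and the same level set of $w$.
\end{itemize}

\medskip

\emph{Step 1: a cubic identity.} For a finitely supported signed measure $\xi$, let $A=\xi R'$, $B=\xi R$ and $b=\xi(w)$. When $\xi=\sum_{i=1}^n\delta_{X_i}$, the law of $(X_{n+1},X_{n+2})$ given $\mathcal{F}_n$ is
\begin{gather*}
\frac{A(dy)}{A(S)}\ \frac{B(dz)+R(y)(dz)}{b+w(y)},
\end{gather*}
and it is a.s. symmetric. Multiplying by $A(S)(b+w(y))(b+w(z))$, we see that
\begin{gather}\label{sym}
(b+w(z))\,A\otimes(B+R)\quad\text{is symmetric.}
\end{gather}
For $C,C'\subset S_k$, the value of this measure at $C\times C'$ is
\begin{gather*}
A(C)\,\bigl\{bB(C')+B(w1_{C'})\bigr\}+b\,A\bigl(1_C\,R1_{C'}\bigr)+A\bigl(1_C\,R(w1_{C'})\bigr).
\end{gather*}
This is a cubic polynomial in the $\xi$-integrals of finitely many real measurable functions. Symmetry can be tested on countably many such rectangles. Since $n\ge 3$, Lemma \ref{poly} provides $S_0$, with $\nu(S_0)=1$, such that \eqref{sym} holds for every finitely supported signed $\xi$ on $S_0$ of mass $n$. By the last claim of Lemma \ref{normal}, after removing a sequence of null sets from $S_0$ we may assume that $R(x)$ and $R'(x)$ are carried by $S_0$ for all $x\in S_0$. From now on, we replace $S$ by $S_0$.

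\medskip

\emph{Step 2: restriction to a line.} Call a pair $(\xi_0,\zeta)$ of finitely supported signed measures \emph{admissible} if
\begin{gather*}
\xi_0(S)=n,\qquad\xi_0(w)=0,\qquad\zeta(S)=0,\qquad\zeta(w)=1.
\end{gather*}
For such a pair, define
\begin{gather*}
A_0=\xi_0R',\qquad B_0=\xi_0R,\qquad\beta=\zeta R,\qquad D(y)=R(y)+B_0-w(y)\beta.
\end{gather*}
Then $\beta(S)=1$, $D(y)(S)=0$ and
\begin{gather}\label{B0}
\xi_0D=(n+1)B_0.
\end{gather}
Apply \eqref{sym} to $\xi=\xi_0+b\zeta$, for all real $b$. The coefficient of $b^3$ shows that $(\zeta R')\otimes\beta$ is symmetric. Comparing its marginals,
\begin{gather}\label{c}
\zeta R'=c\,\beta,\qquad\text{where }c=(\zeta R')(S).
\end{gather}
Let $\eta=A_0-c\,w\beta$. Then $A=A_0+cb\beta=c(b+w)\beta+\eta$ and $B+R(y)=(b+w(y))\beta+D(y)$. So the measure in \eqref{sym} is
\begin{gather*}
(b+w(y))(b+w(z))\,\bigl\{cb\,\beta\otimes\beta+A_0\otimes\beta+c\,\beta\otimes D\bigr\}+(b+w(z))\,\eta\otimes D.
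\end{gather*}
The part containing $\beta\otimes\beta$ is symmetric and can be dropped. The coefficient of $b^2$ in the rest shows that
\begin{gather}\label{one}
A_0\otimes\beta+c\,\beta\otimes D\quad\text{is symmetric.}
\end{gather}
Hence $(b+w(z))\,\eta\otimes D$ is symmetric for all $b$. So both $\eta\otimes D$ and $w(z)\,\eta\otimes D$ are symmetric, and
\begin{gather}\label{two}
(w(y)-w(z))\,\eta\otimes D=0.
\end{gather}

Relations \eqref{B0}--\eqref{two} hold for every admissible pair. We now fix one. As $w$ is not constant, a suitable $\zeta$ exists. Pick $x_0\in S$ and set $b_0=nw(x_0)>0$ and $\xi_0=n\delta_{x_0}-b_0\zeta$. For this pair,
\begin{gather}\label{pos}
A_0+cb_0\beta=nR'(x_0)\quad\text{is a non-null positive measure.}
\end{gather}

\medskip

\emph{Step 3: the case where $D(y)$ depends on $y$.} Let $V$ be the linear space of finitely supported signed measures $\epsilon$ with $\epsilon(S)=\epsilon(w)=0$. Every difference $D(y_1)-D(y_2)$ has the form $\epsilon R$, with
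\begin{gather*}
\epsilon=\delta_{y_1}-\delta_{y_2}-\bigl(w(y_1)-w(y_2)\bigr)\zeta\in V.
\end{gather*}
Take any $\epsilon\in V$ such that $\Gamma=\epsilon R\ne 0$, and let $c'=(\epsilon R')(S)$. For the admissible pairs $(\xi_0,\zeta+s\epsilon)$, $s\in\mathbb{R}$, relation \eqref{c} reads
\begin{gather*}
c\beta+s\,\epsilon R'=(c+sc')(\beta+s\Gamma).
\end{gather*}
Therefore $c'=0$ and $\epsilon R'=c\,\Gamma$. If $c$ were $0$, \eqref{one} for $s=0$ and $s=1$ would give $A_0=A_0(S)\beta=A_0(S)(\beta+\Gamma)$, with $A_0(S)>0$ by \eqref{pos}. Hence $c\ne 0$.

For the admissible pairs $(\xi_0+s\epsilon,\zeta)$, relation \eqref{two} reads
\begin{gather*}
(w(y)-w(z))\,(\eta+sc\,\Gamma)\otimes(D+s\Gamma)=0.
\end{gather*}
By $(*)$, the coefficient of $s^2$ shows that $\Gamma$ is carried by a level set $H$ of $w$. Since $\{\epsilon R:\epsilon\in V\}$ is a linear space, $H$ is the same for all its non-null elements. In particular, the restriction $D_0$ of $D(y)$ to $H^c$ does not depend on $y$. On $H\times H^c$, the coefficient of $s$ gives $\Gamma\otimes D_0=0$. So $D_0=0$ and, by \eqref{B0}, $B_0$ vanishes on the subsets of $H^c$. Thus, for $C\subset H^c$, we have $R(y)(C)=w(y)\beta(C)$ for all $y$, whence $\sigma_{n+1}(C)=\beta(C)$ a.s. By \eqref{const}, $\mu(\cdot\cap H^c)=\nu(\cdot\cap H^c)$ a.s. If $\nu(H)=0$, this says that $X$ is i.i.d.

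\medskip

\emph{Step 4: the case where $D(y)=D$ for all $y$.} By \eqref{B0}, $R(y)=w(y)\beta+D/(n+1)$. Hence
\begin{gather*}
\sigma_{n+1}=\beta+D/W\quad\text{a.s.},\qquad\text{where }W=\sum_{i=1}^{n+1}w(X_i).
\end{gather*}
If $D=0$, $X$ is i.i.d. by \eqref{const}. We suppose $D\ne 0$ and reach a contradiction. Note that $W$ is not a.s. constant, by Lemma \ref{poly}(i) at time $n+1$.

Suppose first that $\eta\ne 0$. By \eqref{two} and $(*)$, $D$ is carried by a level set of $w$. Since $D(S)=0$, $D$ vanishes on $\sigma(w)$. By \eqref{const}, $\mu\circ w^{-1}$ is non-random. So the law of $W$ given $(\mu,X_{n+2})$ is non-random, and $W$ is independent of $X_{n+2}$. But $P(X_{n+2}\in\cdot\mid W)=\beta+D/W$ is not a.s. constant, a contradiction.

Suppose next that $\eta=0$, that is, $A_0=c\,w\beta$. By \eqref{pos} and $\beta(S)=1$, we have $c>0$ and $\beta\ge 0$. By \eqref{one}, $(A_0-cD)\otimes\beta$ is symmetric, so that $A_0-cD=A_0(S)\beta$. Thus $D=(w-t)\beta$ for a constant $t$. Since $D\ne 0$ and $D(S)=0$, the set $C=\{w>t\}$ has $D(C)>0$. Then $\sigma_{n+1}(C)$ is not a.s. constant, so $0<\nu(C)<1$. Moreover,
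\begin{align*}
0\le\Var\bigl(\mu(C)\mid\mathcal{F}_n\bigr)&=\Cov\bigl(1_C(X_{n+1}),1_C(X_{n+2})\mid\mathcal{F}_n\bigr)\\
&=D(C)\,\Cov\bigl(1_C(X_{n+1}),1/W\mid\mathcal{F}_n\bigr)\qquad\text{a.s.}
\end{align*}
Given $\mathcal{F}_n$, $1/W$ is a bounded, strictly decreasing function of $w(X_{n+1})$. So the last covariance is negative on $\{0<\sigma_n(C)<1\}$. It follows that $E\{\mu(C)\mid\mathcal{F}_n\}=\sigma_n(C)\in\{0,1\}$ a.s., hence $\mu(C)\in\{0,1\}$ a.s. Thus $C\in\mathcal{I}$, contrary to irreducibility.
\end{proof}

\begin{thm}\label{local}
Let $X$ be exchangeable and irreducible, and let $n\ge 3$. Then $(U_n)$ and $(U_{n+1})$ hold if and only if
\begin{gather*}
(X_1,\ldots,X_{n+2})\sim(Y_1,\ldots,Y_{n+2})\qquad\text{for some }Y\in\mathcal{M}.
\end{gather*}
\end{thm}

\begin{proof}
The ``if'' part follows from \eqref{predM}. For the converse, we may suppose that $X$ is not i.i.d. Take $H$ as in Proposition \ref{key}, and put $Z=H^c$ and $p=\nu(H)$. Then $\mu(H)=p$ a.s. and
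\begin{gather}\label{split}
\mu=\nu(\cdot\cap Z)+p\,\mu'\quad\text{a.s.},\qquad\text{where }\mu'=\mu(\cdot\mid H).
\end{gather}
Let $X'$ be an exchangeable sequence directed by $\mu'$. Because $\mu(H)$ is constant, the law of $(X'_1,\ldots,X'_k)$ is $p^{-k}$ times the restriction to $H^k$ of the law of $(X_1,\ldots,X_k)$. So $X'$ is irreducible, by Lemma \ref{poly}(i) with $k=2$, and
\begin{gather*}
P\bigl(X'_{n+2}\in\cdot\mid X'_1,\ldots,X'_{n+1}\bigr)=\frac{\sum_{i=1}^{n+1}R_{n+1}(X'_i)(\cdot\cap H)}{p\,(n+1)\,w_*}\qquad\text{a.s.}
\end{gather*}
Thus $X'$ satisfies $(A_{n+1})$. By Theorem \ref{additive}, the moment measures $E\{(\mu')^{\otimes k}\}$, $k\le n+2$, are those of a member of $\mathcal{L}$. By \eqref{split}, they determine $E\{\mu^{\otimes(n+2)}\}$, which is therefore the same as for the corresponding member \eqref{defM} of $\mathcal{M}$.
\end{proof}

We can now classify all exchangeable urns.

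\begin{thm}\label{global}
For an exchangeable sequence $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $(U_n)$ holds for all $n$;
\item[(b)] for infinitely many $n$, both $(U_n)$ and $(U_{n+1})$ hold;
\item[(c)] almost surely, the conditional law of $X$ given $\kappa(X_1)$ is the law of a member of $\mathcal{M}$.
\end{itemize}
If $X$ is irreducible, they are equivalent to $X\in\mathcal{M}$.
\end{thm}

\begin{proof}
We first show that the law of a sequence $X\in\mathcal{M}$ is an explicit function of $\nu$ and $Q$. With $r=1/(1+\theta)$, formula \eqref{predM} gives $Q(x)-\nu=pr\,1_{Z^c}(x)\,(K(x)-\nu')$ for $\nu$-almost all $x$, and
\begin{gather}\label{viaQ}
\sigma_n=\nu+\frac{\sum_{i=1}^n\bigl(Q(X_i)-\nu\bigr)}{1-r+r\sum_{i=1}^n1_{Z^c}(X_i)}\qquad\text{a.s.}
\end{gather}
Since $K$ is a r.c.d. for $\nu'$, we also have $Q^2(x)-\nu=pr\,(Q(x)-\nu)$ for $\nu$-almost all $x$. If $X$ is not i.i.d., some $G\in\mathcal{G}$ has $0<\nu'(G)<1$, while $K(x)(G)=1_G(x)$ for $\nu'$-almost all $x$. Hence $K(x)\ne\nu'$ for such $x$. Therefore, up to a null set,
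\begin{gather}\label{param}
Z=\{x:Q(x)=\nu\},\qquad r=\frac{\int\norm{Q^2(x)-\nu}\,\nu(dx)}{\nu(Z^c)\int\norm{Q(x)-\nu}\,\nu(dx)},
\end{gather}
where $\norm{\cdot}$ is the total variation norm. With the convention $0/0=0$, \eqref{viaQ} holds with the values \eqref{param} in the i.i.d. case too. In particular, two members of $\mathcal{M}$ with the same two-dimensional marginal have the same law.

Clearly (a) implies (b). Assume (b). By Lemma \ref{disint}, we may suppose that $X$ is irreducible. Theorem \ref{local} gives members of $\mathcal{M}$ which agree in law with $X$ on arbitrarily long initial segments. They all have the same law by the previous paragraph. This proves (c).

Finally, assume (c). By Lemma \ref{disint}, \eqref{viaQ}--\eqref{param} hold with $\kappa(X_1)$ in place of $\nu$. Let $r(x)$ be the value of $r$ in \eqref{param} when $\nu$ is replaced by $\kappa(x)$. It is a measurable function of $\kappa(x)$. Since $\kappa(X_i)=\kappa(X_1)$ a.s., $(U_n)$ holds with
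\begin{gather*}
R_{n,i}(x)=\Bigl\{\frac{1-r(x)}{n}+r(x)\,1_{\{Q(x)\ne\kappa(x)\}}\Bigr\}\,\kappa(x)+Q(x)-\kappa(x).\qedhere
\end{gather*}
\end{proof}

It remains to treat Hoeffding decompositions. Let $X$ be exchangeable and write $X_J=(X_j:j\in J)$. For a symmetric $\phi:S^k\rightarrow\mathbb{R}$ with $E\{\phi(X_1,\ldots,X_k)^2\}<\infty$, and for $n\ge k$, put
\begin{gather*}
\Sigma_n\phi=\sum_{J\subset\{1,\ldots,n\},\ \abs{J}=k}\phi(X_J).
\end{gather*}
Let $\mathcal{U}_{n,k}$ be the space of these $U$-statistics, and $\mathcal{U}_{n,0}$ the space of constants. The function $\phi$ is \emph{degenerate} if $E\{\phi(X_1,\ldots,X_k)\mid\mathcal{F}_{k-1}\}=0$ a.s., where $\mathcal{F}_0$ is trivial. As in \cite{EPP,PEC}, $X$ is \emph{Hoeffding decomposable} if, for all $n\ge 2$, all $1\le k\le n$ and all $\phi$ as above,
\begin{gather*}
\Sigma_n\phi\perp\mathcal{U}_{n,k-1}\quad\Longleftrightarrow\quad\phi\text{ is degenerate.}
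\end{gather*}

\begin{thm}\label{hoef}
For an exchangeable sequence $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is Hoeffding decomposable;
\item[(b)] $(A_n)$ holds for infinitely many $n$;
\item[(c)] there are $\mathcal{G}\supset\mathcal{I}$ and an $\mathcal{I}$-measurable $\rho:S\rightarrow[0,1)$ such that \eqref{main} holds for all $m\ge 1$.
\end{itemize}
If $X$ is irreducible, they are equivalent to $X\in\mathcal{L}$.
\end{thm}

\begin{proof}
Given $\mu$ and $X_{J\cap J'}$, the variables $\phi(X_J)$ and $\phi(X_{J'})$ are i.i.d. So their product has non-negative mean, and
\begin{gather}\label{inj}
E\bigl\{(\Sigma_n\phi)^2\bigr\}\ge E\bigl\{\phi(X_1,\ldots,X_k)^2\bigr\}.
\end{gather}
Hence the spaces $\mathcal{U}_{n,0}\subset\cdots\subset\mathcal{U}_{n,n}$ are closed. Also, by symmetry, $\phi$ is degenerate if and only if $\phi(X_1,\ldots,X_k)\perp\mathcal{U}_{k,k-1}$.

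\medskip

(a) $\Rightarrow$ (b). Let $f$ be bounded and let $\phi$ be degenerate, with $k\ge 2$ arguments. Then $E\{\phi(X_J)f(X_i)\}=0$ for $i\in J$, so (a) gives
\begin{gather*}
0=E\bigl\{\Sigma_{k+1}\phi\cdot\Sigma_{k+1}f\bigr\}=(k+1)\,E\bigl\{\phi(X_1,\ldots,X_k)f(X_{k+1})\bigr\}.
\end{gather*}
By exchangeability, $\sigma_n(f)\perp\Sigma_n\phi$ for all $n\ge k$. By (a) again, $\sigma_n(f)$ is orthogonal to $\mathcal{U}_{n,k}\ominus\mathcal{U}_{n,k-1}$ for $2\le k\le n$. As $\sigma_n(f)\in\mathcal{U}_{n,n}$, we conclude that $\sigma_n(f)\in\mathcal{U}_{n,1}$, which is $(A_n)$.

\medskip

(b) $\Rightarrow$ (c). This follows from Theorem \ref{additive}, since the $\rho$ and $\mathcal{G}$ built in its proof depend on $\nu$ and $Q$ but not on $n$.

\medskip

(c) $\Rightarrow$ (a). By (c), $\sigma_m=m^{-1}\sum_{i=1}^mK_m(X_i)$ for some kernel $K_m$. If $\psi$ is bounded and $\max J=m+1$, then
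\begin{gather*}
E\{\psi(X_J)\mid\mathcal{F}_m\}=\frac{1}{m}\sum_{i=1}^m\int\psi\bigl(X_{J\setminus\{m+1\}},y\bigr)\,K_m(X_i)(dy),
\end{gather*}
and each summand depends on at most $\abs{J}$ observations. By iteration, for any finite $J$ and any $k\ge 1$, $E\{\psi(X_J)\mid\mathcal{F}_k\}$ is a sum of bounded functions, each depending on at most $\abs{J}$ of $X_1,\ldots,X_k$. So, if $\phi$ is degenerate, $\phi(X_1,\ldots,X_k)$ is orthogonal to every $\psi(X_J)$ with $\abs{J}<k$. By exchangeability and truncation, $\Sigma_n\phi\perp\mathcal{U}_{n,k-1}$.

Conversely, let $\Sigma_n\phi\perp\mathcal{U}_{n,k-1}$. Write $\phi=\phi_0+\phi_1$, with $\phi_0$ degenerate and $\phi_1(X_1,\ldots,X_k)\in\mathcal{U}_{k,k-1}$. Then $\Sigma_n\phi_1=\Sigma_n\phi-\Sigma_n\phi_0$ belongs to $\mathcal{U}_{n,k-1}$ and is orthogonal to it. By \eqref{inj}, $\phi_1=0$ a.s., so $\phi$ is degenerate.
\end{proof}

\section{Open problems and examples}

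Two questions are not settled by the above arguments.

\begin{itemize}
\item\textbf{Isolated times.} In Theorem \ref{global}(b), is it enough that $(U_n)$ hold for infinitely many $n$, not necessarily in consecutive pairs? For additive rules the answer is yes, by Theorem \ref{hoef}.

\item\textbf{Finite sequences.} Unlike Theorem \ref{additive}, Theorem \ref{local} uses exchangeability of the whole sequence. We do not have the list of the exchangeable vectors $(X_1,\ldots,X_{n+2})$ which satisfy $(U_n)$ and $(U_{n+1})$.
\end{itemize}

The first example shows that the hypotheses of Theorem \ref{local} are sharp.

\begin{ex}\label{sharp}
Let $S=\{0,1\}$, fix $n\ge 2$, and let $\mu\{1\}$ have density proportional to $(1+t)^{-n-3}$ on $(0,1)$. The substitution $s=2t/(1-t)$ shows that a string of length $n+1$ with $k$ ones has probability proportional to $2^{-k}\,k!\,(n+1-k)!$. Thus, after $k$ ones in $n$ draws,
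\begin{gather*}
\sigma_n\ \propto\ (k+1)\,\delta_1+2(n-k+1)\,\delta_0.
\end{gather*}
So $X$ is irreducible and satisfies $(U_n)$. However, $\sigma_n\{1\}=(k+1)/(2n+3-k)$ is not affine in $k$. On two points, every member of $\mathcal{M}$ is i.i.d. or P\'olya, and has an affine rule. Hence $(X_1,\ldots,X_{n+1})$ is not an initial segment of a member of $\mathcal{M}$, and one time does not suffice.

The same sequence satisfies $(U_2)$. Indeed, let $s_0<s_1<s_2$ be the values of $\sigma_2\{1\}$ after $0$, $1$, $2$ ones, and write $s_1=\alpha s_2+(1-\alpha)s_0$. Then \eqref{nf} holds at time $2$ with
\begin{gather*}
R_2(1)=\alpha\,\text{Bernoulli}(s_2),\qquad R_2(0)=(1-\alpha)\,\text{Bernoulli}(s_0).
\end{gather*}
Taking $n=3$ above, we see that $(U_2)$ and $(U_3)$ together do not suffice either.
\end{ex}

\begin{ex}\label{finite}
Let $S$ be finite and suppose, as in \cite{EPP}, that $X$ is exchangeable and all finite strings have positive probability. Then $X$ is irreducible and every $\mathcal{G}$ is generated by a partition. By Theorem \ref{hoef}, $X$ is Hoeffding decomposable if and only if
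\begin{gather*}
\mu\ \sim\ \sum_{j=1}^dV_j\ \nu(\cdot\mid H_j),\qquad(V_1,\ldots,V_d)\sim\text{Dirichlet}\bigl(\theta\nu(H_1),\ldots,\theta\nu(H_d)\bigr),
\end{gather*}
for some partition $H_1,\ldots,H_d$ of $S$ and some $\theta>0$. The trivial partition gives the i.i.d. sequences, and the partition into points gives the P\'olya sequences. The examples of \cite{EPP} correspond to a point and its complement.
\end{ex}

Our last example shows that, for time-dependent kernels, exchangeability cannot be weakened to conditional identity in distribution \cite{BPR}, namely, to $\nu(f),\sigma_1(f),\sigma_2(f),\ldots$ being a martingale for each bounded $f$. This contrasts with the result of \cite{CSS} for rule \eqref{kd}.

\begin{ex}\label{cid}
Let $(P_t)$ be a measurable Markov semigroup with invariant law $\nu$, and define
\begin{gather*}
\sigma_n=\sum_{i=1}^nG_n(X_i),\qquad G_n=\int_0^\infty e^{-nt}P_t\,dt.
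\end{gather*}
Rules of this form were proposed by Stephens and Donnelly \cite{SD} as approximate sampling distributions in population genetics, with $(P_t)$ describing mutation. The resolvent identity $G_n=G_{n+1}+G_nG_{n+1}$ gives $E\{\sigma_{n+1}(f)\mid\mathcal{F}_n\}=\sigma_n(f)$, and $\nu G_1=\nu$. So $X$ is conditionally identically distributed and satisfies $(A_n)$ for all $n$.

For the Ornstein--Uhlenbeck semigroup, $Q=G_1$ is self-adjoint with simple eigenvalues $1,1/2,1/3,\ldots$. Hence $X$ is irreducible and $(X_1,X_2)$ is exchangeable. If $(X_1,X_2,X_3)$ were exchangeable, \eqref{Tform} with $m=1$ and constant $\rho$ would leave $Q$ with at most three eigenvalues. So exchangeability fails at the third observation.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BDLPR} Berti P., Dreassi E., Leisen F., Pratelli L., Rigo P. (2023) Kernel based Dirichlet sequences, \emph{Bernoulli}, 29, 1321--1342; arXiv:2106.00114.

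\bibitem{BPR} Berti P., Pratelli L., Rigo P. (2004) Limit theorems for a class of identically distributed random variables, \emph{Ann. Probab.}, 32, 2029--2052.

\bibitem{BMQ} Blackwell D., MacQueen J.B. (1973) Ferguson distributions via P\'olya urn schemes, \emph{Ann. Statist.}, 1, 353--355.

\bibitem{CSS} Chorbadzhiyska Y.R., Sariev H., Savov M. (2025) Some developments of exchangeable measure-valued P\'olya sequences, arXiv:2505.01594.

\bibitem{EP} El-Dakkak O., Peccati G. (2008) Hoeffding decompositions and urn sequences, \emph{Ann. Probab.}, 36, 2280--2310.

\bibitem{EPP} El-Dakkak O., Peccati G., Pr\"unster I. (2014) Exchangeable Hoeffding decompositions over finite sets: a combinatorial characterization and counterexamples, \emph{J. Multivariate Anal.}, 131, 51--64; arXiv:1205.5138.

\bibitem{LSY} Li Z., Shiga T., Yao L. (1999) A reversibility problem for Fleming--Viot processes, \emph{Electron. Commun. Probab.}, 4, 65--76.

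\bibitem{LO} Lo A.Y. (1991) A characterization of the Dirichlet process, \emph{Statist. Probab. Lett.}, 12, 185--187.

\bibitem{PEC} Peccati G. (2004) Hoeffding-ANOVA decompositions for symmetric statistics of exchangeable observations, \emph{Ann. Probab.}, 32, 1796--1829.

\bibitem{REG} Regazzini E. (1978) Intorno ad alcune questioni relative alla definizione del premio secondo la teoria della credibilit\`a, \emph{Giorn. Ist. Ital. Attuari}, 41, 77--89.

\bibitem{SS1} Sariev H., Savov M. (2024) Characterization of exchangeable measure-valued P\'olya urn sequences, \emph{Electron. J. Probab.}, 29; arXiv:2305.10083.

\bibitem{SS2} Sariev H., Savov M. (2023) Sufficientness postulates for measure-valued P\'olya urn sequences, arXiv:2308.08317.

\bibitem{SD} Stephens M., Donnelly P. (2000) Inference in molecular population genetics, \emph{J. R. Stat. Soc. Ser. B}, 62, 605--655.

\end{thebibliography}

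\end{document}
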